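\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}

\title{The number of irreducible triangulations of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triangulation of a closed surface is irreducible if none of its edges can be contracted. Each surface has finitely many irreducible triangulations, and they have been listed for seven surfaces. We show that a surface of Euler genus $h$ has $2^{\Theta(h)}h^h$ of them. If we count only those with at most $\theta h$ vertices, then the growth rate relative to $h!$ tends, as $\theta\to0$, to $6$ for orientable surfaces and to $12$ for non-orientable surfaces. The full count is larger by an exponential factor. Hence almost all irreducible triangulations have $\Theta(h)$ vertices, which is the largest possible order, although the smallest have only about $\sqrt{6h}$.
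\end{abstract}

\section{Introduction}

Given a closed connected surface $S$, let $\cT(S)$ be the set of simplicial complexes homeomorphic to $S$, taken up to isomorphism. These are the \emph{triangulations} of $S$. A triangulation is \emph{irreducible} if no edge can be contracted to give another triangulation of $S$. When $S$ is not the sphere, this says precisely that
\begin{equation}\label{eq.irr}
\text{the ends of each edge have at least three common neighbours.}
\end{equation}
Let $\cI(S)$ be the set of irreducible triangulations. Every triangulation of $S$ arises from a member of $\cI(S)$ by splitting vertices, so $\cI(S)$ supplies the base cases for inductive proofs and for generation algorithms.

Barnette and Edelson~\cite{BE} proved that $\cI(S)$ is always finite. Write $\mathbf S_g$ for the sphere with $g$ handles and $\mathbf N_h$ for the sphere with $h$ crosscaps. Work of Steinitz, Barnette, Lawrencenko, Negami and Sulanke gives the following values; see~\cite{Sul}.
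\[
\begin{array}{c|ccccccc}
S & \mathbf S_0 & \mathbf N_1 & \mathbf S_1 & \mathbf N_2 & \mathbf N_3 & \mathbf S_2 & \mathbf N_4\\ \hline
|\cI(S)| & 1 & 2 & 21 & 29 & 9708 & 396784 & 6297982
\end{array}
\]

For surfaces of large Euler genus $h$, earlier work has concentrated on the number of vertices. The minimum is asymptotic to $\sqrt{6h}$~\cite{Rin,JR}. Nakamoto and Ota~\cite{NO} showed that the maximum is $O(h)$, and Joret and Wood~\cite{JW} proved that, for $h\geqslant1$,
\begin{equation}\label{eq.JW}
\text{each member of $\cI(S)$ has at most $13h-4$ vertices.}
\end{equation}
Linear order is attained by examples assembled from many small pieces~\cite{Sul}.

Here we ask (a) how fast $|\cI(S)|$ grows with $h$, and (b) where between these extremes a typical irreducible triangulation lies. An upper bound for (a) is already available. McDiarmid and Saller~\cite{MS} showed that for large $n$ there are at most $c^{n+h}h^h$ simple $n$-vertex maps in $S$, and together with~\eqref{eq.JW} this gives $|\cI(S)|\leqslant 2^{O(h)}h^h$. We know of no earlier matching lower bound, and of no earlier result on (b). We answer (a) up to a factor exponential in $h$, and (b) up to a constant factor. We do not determine the exact exponential growth rate in (a).

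\section{Statement of Results}

Throughout, $S$ has Euler genus $h\geqslant2$, and asymptotic notation refers to $h\to\infty$. We set
\[
\sigma=\begin{cases}1&\text{if $S$ is orientable,}\\ 2&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad \gamma=6\sigma .
\]
We write $\cT(S,x)$ and $\cI(S,x)$ for the sets of members of $\cT(S)$ and $\cI(S)$ with at most $x$ vertices.

\subsection{All irreducible triangulations}

Our main result has one part for each of the two questions.

\begin{theorem}\label{thm.main}
There are positive constants $C$, $\theta$ and $\delta$ such that the following hold for all sufficiently large $h$.
\begin{description}
\item{(a)} We have $(1.001\,\gamma)^h\,h!\leqslant|\cI(S)|\leqslant C^h\,h!$, and thus $|\cI(S)|=2^{\Theta(h)}h^h$.
\item{(b)} With probability at least $1-e^{-\delta h}$, a uniformly random member of $\cI(S)$ has between $\theta h$ and $13h$ vertices.
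\end{description}
\end{theorem}

In particular, the vertex-minimal triangulations form an exponentially small proportion of the irreducible ones.

\subsection{Irreducible triangulations with few vertices}

For part (b) we need bounds with control of the exponential factor. We state a lower bound first and then an upper bound.

\begin{theorem}\label{thm.lower}
Fix an integer $\ell\geqslant1000$. For all sufficiently large $h$, the set $\cI(S,4h/\ell)$ contains at least
\[
6^{h/\ell}\,\gamma^h\,h!
\]
triangulations in which all but two vertices have degree at most $21\ell$.
\end{theorem}

\begin{theorem}\label{thm.upper}
Uniformly over the positive integers $n$,
\[
|\cT(S,n)|\leqslant h^{O(1)}\,n\,64^n\binom{2n+2h}{2n}\,\gamma^h\,h!\,.
\]
\end{theorem}

The two bounds meet as the permitted number of vertices becomes small compared with $h$.

\begin{corollary}\label{cor.few}
For each $\varepsilon>0$, if $\theta>0$ is fixed and sufficiently small, then for all sufficiently large $h$
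\[
\gamma^h\,h!\leqslant|\cI(S,\theta h)|\leqslant|\cT(S,\theta h)|\leqslant(\gamma+\varepsilon)^h\,h!\,.
\]
\end{corollary}

One graph may triangulate a surface in many ways, but this does not account for the factor $h^h$.

\begin{corollary}\label{cor.graphs}
The members of $\cI(S)$ have $2^{\Theta(h)}h^h$ non-isomorphic underlying graphs.
\end{corollary}

\subsection{Plan of the paper}

Section~\ref{sec.back} collects the facts that we need on cubic maps. Section~\ref{sec.lower} contains the main construction. There we take a triangulated surface with all its vertices on the boundary, and identify the vertices in pairs so that the boundary turns into two Hamilton cycles. Adding a cone over each cycle then forces~\eqref{eq.irr}. We prove Theorem~\ref{thm.upper} in Section~\ref{sec.upper}, deduce the other results in Section~\ref{sec.main}, and end with some questions in Section~\ref{sec.concl}.

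\section{Some background on cubic maps}\label{sec.back}

A \emph{map} is a connected graph, possibly with loops and multiple edges, cellularly embedded in a closed surface and taken up to homeomorphism. We describe maps by rotations and edge signs in the usual way; see~\cite{MT}. Call a map \emph{admissible} if it is orientable or if $\sigma=2$.

Let $t$ be even. Take $t$ labelled vertices, each with three labelled half-edges in a fixed cyclic order. A \emph{configuration} is a pairing of the $3t$ half-edges, together with a sign on each pair if $\sigma=2$. There are $\sigma^{3t/2}(3t-1)!!$ configurations, and the connected ones describe exactly the admissible cubic maps with $t$ vertices. For $t=2s$ put
\begin{equation}\label{eq.mu}
\mu(t)=\frac{\sigma^{3t/2}(3t-1)!!}{t!\,(3\sigma)^t}
=\frac{\sigma^s\,s!}{72^s}\cdot\frac{(6s)!}{(3s)!\,(2s)!\,s!}
=t^{O(1)}\,\gamma^s\,s!\,,
\end{equation}
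where the last step uses Stirling's formula.

To obtain a configuration from a given map, we number the vertices and label the half-edges at each vertex. When $\sigma=1$ the labels must follow one of the two orientations. Thus there are between $t!\,(3\sigma)^t$ and $2\,t!\,(3\sigma)^t$ labellings. The automorphism group of the map acts freely on its $6t$ flags, so it has order at most $6t$. Hence
\begin{equation}\label{eq.cubic}
\text{there are at most $6t\,\mu(t)$ admissible cubic maps with $t$ vertices.}
\end{equation}
In the other direction, any set of connected configurations which makes up a proportion $p$ of all configurations describes at least $p\,\mu(t)/2$ maps.

\begin{lemma}\label{lem.cubic}
Fix a positive integer $\ell$. There is a constant $c>0$ such that, for all large even $t$, at least $c\,\mu(t)$ cubic maps with $t$ vertices have girth greater than $6\ell$, have at most $t^{3/4}$ faces, and are orientable if and only if $\sigma=1$.
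\end{lemma}

\begin{proof}
Choose a configuration uniformly at random. By classical results of Bollob\'as and Wormald on random pairings (see~\cite{Wor}), its graph is connected with probability tending to $1$, and the probability that its girth exceeds $6\ell$ tends to a positive limit. When $\sigma=2$, random signs on a connected cubic graph give an orientable map with probability $2^{-t/2-1}$. So it suffices to show that the expected number of faces is $O(t^{2/3})$.

Let $r=\lfloor t^{1/3}\rfloor$. Trace the face through a given flag, exposing pairs only as they are needed. The face has length greater than $r$ unless one of the first $r$ exposed partners lies at a vertex already visited. This has probability at most $3r^2/(3t-2r)$. The expected number of faces of length at most $r$ is therefore $O(r^2)$. The face lengths sum to $3t$, so there are at most $3t/r$ other faces.
\end{proof}

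\section{Lower bounds, proof of Theorem~\ref{thm.lower}}\label{sec.lower}

By a \emph{shell} we mean a simplicial triangulation $K$ of a compact connected surface with one boundary component, such that every vertex lies on the boundary. Its \emph{Euler genus} is $1-\chi(K)$, which is that of the closed surface obtained by capping the boundary. We first turn one shell into many irreducible triangulations, and then construct many shells.

\subsection{From shells to irreducible triangulations}

Let $K$ be a shell with $2n$ vertices, where $n\geqslant3$, and write its boundary cycle as $a_1b_1a_2b_2\cdots a_nb_n$, with indices in $\mathbb Z_n$. For a non-empty set $J\subseteq\mathbb Z_n$, let $\rho_J$ send each element of $J$ to the next one in cyclic order. We compose permutations from right to left.

Given a permutation $\pi$ of $J$, its \emph{pairs} are the sets $\{a_i,b_{\pi(i)}\}$ for $i\in J$. Call $\pi$ \emph{good} if
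\begin{description}
\item{(i)} each of $\pi$ and $\rho_J\pi$ is a single cycle on $J$;
\item{(ii)} the two vertices in each pair are at distance at least $3$ in the graph of $K$; and
\item{(iii)} between any two distinct pairs there is at most one edge of $K$.
\end{description}

Suppose that $\pi$ is a good permutation of all of $\mathbb Z_n$. Identify $a_i$ with $b_{\pi(i)}$ to form a vertex $v_i$, for each $i$. By (ii) and (iii) this creates no loops or multiple edges. The boundary edges $a_jb_j$ become the edges $v_{\pi(i)}v_i$, and the boundary edges $b_ja_{j+1}$ become the edges $v_iv_{\pi(i)+1}$. By (i), each of these two families forms a Hamilton cycle. Add a cone with a new apex $w$ over the first cycle, and a cone with a new apex $w'$ over the second. Call the resulting complex $T(K,\pi)$.

\begin{lemma}\label{lem.pinch}
If $K$ has Euler genus $h_0$, then $T(K,\pi)$ is an irreducible triangulation of a closed surface of Euler genus $h_0+n-1$. It is orientable if and only if $K$ is. Further, a given triangulation arises from at most $4n(n+2)^2$ choices of $(K,\pi)$, where $K$ is taken up to isomorphism and has a fixed labelling of its boundary.
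\end{lemma}

\begin{proof}
The links of $w$ and $w'$ are cycles. Consider $v_i$, and let $j=\pi(i)$. In $K$, the link of $a_i$ is a path from $b_{i-1}$ to $b_i$, and the link of $b_j$ is a path from $a_j$ to $a_{j+1}$. Since no multiple edges are created, the images of these links are disjoint paths. In the link of $v_i$, the vertex $w$ joins the images of $b_i$ and $a_j$, and $w'$ joins the images of $a_{j+1}$ and $b_{i-1}$. So this link is also a cycle, and $T(K,\pi)$ triangulates a closed surface.

Each identification lowers the Euler characteristic by $1$, and each cone raises it by $1$. Its final value is $(1-h_0)-n+2$, which gives the stated genus. Suppose that $K$ is orientable, and orient it so that its boundary runs $a_1\to b_1\to a_2\to\cdots$. Both Hamilton cycles are then directed cycles, so the orientation extends over both cones. If $K$ is non-orientable, its interior contains a M\"obius band, and this band survives in $T(K,\pi)$.

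Next we check~\eqref{eq.irr}. An edge $v_iv_j$ lies in the image of a triangle of $K$, so its ends have a common neighbour $v_k$, as well as the common neighbours $w$ and $w'$. Each $v_i$ has at least four neighbours among the vertices $v_j$, and all of them are adjacent to both $w$ and $w'$. This deals with the edges $v_iw$ and $v_iw'$, and there are no other edges.

Finally, once $w$ and $w'$ are specified, we recover $K$ and its pairs by deleting the two cones and splitting each vertex according to the two components of its remaining link. It remains only to choose the vertex $a_1$ and a direction round the boundary, which can be done in at most $4n$ ways.
\end{proof}

Permutations satisfying (i) were counted by Boccara~\cite{Boc}. We need (ii) and (iii) as well, so we build the permutations two points at a time.

\begin{lemma}\label{lem.good}
Fix $\Delta$. If $n$ is odd and sufficiently large, and $K$ has maximum degree at most $\Delta$, then there are at least $n!/5^n$ good permutations of $\mathbb Z_n$.
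\end{lemma}

\begin{proof}
Let $D=(\Delta+1)^6$ and $m_0=12D+1$. Since $n$ is large, we may greedily choose a set $J_0$ of $m_0$ indices such that the vertices $a_j$ for $j\in J_0$ are pairwise at distance at least $5$. Then $\rho_{J_0}$ is good. Indeed (i) holds as $m_0$ is odd, and (ii) is clear. For (iii), the only edges among the relevant vertices are the edges $a_jb_j$, and two of them could join the same two pairs only if $\rho_{J_0}$ had a $2$-cycle.

We now add the other indices in a fixed order. Given a permutation $\pi$ of $J$, and indices $i\in J$ and $x\notin J$, to \emph{insert $x$ after $i$} is to replace $i\mapsto\pi(i)$ by $i\mapsto x\mapsto\pi(i)$. If $\pi$ is a single cycle then so is the result.

\smallskip\noindent\emph{Preserving (ii) and (iii).}
Suppose that $\pi$ satisfies (ii) and (iii). Form a graph $H$ from the graph of $K$ by adding an edge inside each pair. At most $D$ indices $i$ have $a_i$ within distance $5$ of $a_x$ in $H$. We claim that inserting $x$ after any other $i\in J$ preserves (ii) and (iii).

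The new pairs are $\{a_i,b_x\}$ and $\{a_x,b_{\pi(i)}\}$. In each of them the two vertices are at distance at least $5$ in $H$, so (ii) holds. Suppose that two edges of $K$ join a new pair to an old pair. If they leave the same vertex of the new pair, then the old pair violates (ii). If they leave different vertices, then these are at distance at most $3$ in $H$. So neither case occurs. Lastly, the only edge between the two new pairs is $a_xb_x$: the edge $a_ib_{\pi(i)}$ is ruled out by (ii) for $\pi$, and the edges $a_ia_x$ and $b_xb_{\pi(i)}$ are ruled out by the choice of $i$. This proves the claim.

\smallskip\noindent\emph{Preserving (i).}
Let $\pi'$ be obtained by inserting $x$ after $i$, and let $q$ be the element following $x$ in the cyclic order on $J'=J\cup\{x\}$. If we regard permutations of $J$ as fixing $x$, then $\pi'=\pi\,(i\ x)$ and $\rho_{J'}=(x\ q)\,\rho_J$. Hence
\[
\rho_{J'}\pi'=(x\ q)\,(\rho_J\pi)\,(i\ x).
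\]
The left transposition places $x$ in the cycle of $\rho_J\pi$ containing $q$, and does not depend on $i$. The right transposition splits this cycle if it contains $i$, and otherwise merges it with the cycle containing $i$.

Now let $\pi$ be good, with $|J|=m\geqslant m_0$. The first insertion splits $\rho_J\pi$ into two cycles, of lengths $s$ and $m+1-s$, where $s$ takes each of the values $1,\ldots,m$ as $i$ varies. For at least $m/3$ choices of $i$, both lengths are at least $m/3$. After any such choice, at least $m/3$ positions for the second insertion merge the two cycles again.

\smallskip
Thus there are at least $(m/3-D)^2\geqslant m(m-1)/16$ ways to insert the next two indices and obtain a good permutation. Different sequences of choices give different results, as the insertions can be undone in reverse order. Multiplying over $m=m_0,m_0+2,\ldots,n-2$, we obtain at least $4^{-n}(n-2)!/(m_0-2)!$ good permutations of $\mathbb Z_n$. This exceeds $n!/5^n$ for large $n$.
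\end{proof}

\subsection{From cubic maps to shells}

Fix $\ell\geqslant1000$, and set
\[
t=2\lfloor(1-3/\ell)h\rfloor .
\]

\begin{lemma}\label{lem.shells}
For all large $h$ there is an odd integer $n=3h/\ell+O(h^{3/4})$ for which there are at least
\[
e^{-o(h)}\,\ell^{5h/\ell}\,\mu(t)
\]
non-isomorphic shells with $2n$ vertices, Euler genus $h-n+1$, maximum degree at most $10\ell$, and the same orientability as $S$.
\end{lemma}

\begin{proof}
Let $M$ be one of the maps in Lemma~\ref{lem.cubic}, and let it have $f\leqslant t^{3/4}$ faces. In each facial walk, fix consecutive disjoint \emph{blocks} of $\ell$ edge-sides, leaving fewer than $\ell$ sides unused. Each face contains at least six blocks, and the total number $b$ of blocks satisfies
\begin{equation}\label{eq.blocks}
5h/\ell\leqslant 3t/\ell-f\leqslant b\leqslant 3t/\ell .
\end{equation}
Mark one side in each block, which may be done in $\ell^b$ ways. For each marked side, subdivide its edge and attach a pendant edge on that side. If both sides of an edge are marked, use two subdividing vertices in a predetermined order. Call the new map $M^+$.

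Take a triangle for each vertex of degree $3$ in $M^+$, with sides corresponding to the three incident edges. Glue the triangles along the non-pendant edges, as in forming the dual map. We obtain a connected surface $K_0$ with $f$ boundary components and $b$ boundary edges. It has the same orientability as $M$, and it retracts onto the graph of $M$, so $\chi(K_0)=-t/2$. The vertices of $K_0$ correspond to the \emph{arcs} of $M^+$, that is, the portions of the facial walks from one leaf to the next. Every vertex lies on the boundary, and the edges at a vertex correspond to the edges along its arc.

We check that $K_0$ is simplicial. An arc is a non-backtracking walk which meets the interiors of at most $3\ell$ edges of $M$. As $M$ has girth greater than $6\ell$, each arc is a path, and the union of two arcs contains no cycle. The first fact shows that $K_0$ has no loops. By the second, two arcs with two common edges would share two consecutive edges at a vertex of degree $3$. But these two edges form just one corner, which belongs to just one arc. So $K_0$ has no multiple edges. Two triangles with the same vertices would now form a closed component, which is impossible. Thus $K_0$ is simplicial. Its degrees are at most $9\ell+2$.

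Next we adjust $K_0$ in three steps, making any choices in a fixed way.

First, list its boundary components, and join each to the next by a band. A band is a rectangle made of two squares, each split into two triangles, with its short sides glued to previously unused boundary edges. Each new edge has a new vertex as an end, so the complex stays simplicial. In the orientable case we attach the bands consistently with the orientation. Each band lowers the Euler characteristic by $1$, so we obtain a shell of Euler genus $t/2+f$ with $b+2(f-1)$ vertices.

Second, if this genus differs in parity from $h$, glue on the $5$-vertex M\"obius strip along one boundary edge. This can be needed only in the non-orientable case. It adds three vertices and raises the Euler genus by $1$. Let $h_0$ be the resulting Euler genus, and put $n=h-h_0+1$. Then $n$ is odd, and
\begin{equation}\label{eq.n}
n=h-t/2+O(h^{3/4})=3h/\ell+O(h^{3/4}).
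\end{equation}

Third, by~\eqref{eq.blocks} the number of vertices is at most $6h/\ell-18h/\ell^2+O(h^{3/4})$, which is less than $2n$. Bring it up to $2n$ by gluing a strip of triangles $x_1x_2x_3,\,x_2x_3x_4,\ldots$ along a boundary edge $x_1x_2$. We now have a shell $K$ with all the required properties, since the three steps raise each old degree by at most $9$.

It remains to bound the double counting. To recover $K_0$ from $K$, it suffices to specify the $O(f)$ triangles added in the first two steps, together with the first triangle of the strip and its edge of attachment. There are $h^{O(h^{3/4})}=e^{o(h)}$ ways to do this. In turn $K_0$ determines $M$, and it determines the marking up to the at most $6t$ automorphisms of $M$. By Lemma~\ref{lem.cubic} and~\eqref{eq.blocks} we have constructed at least $e^{-o(h)}\ell^{5h/\ell}\mu(t)$ shells. Restricting to the most frequent value of $n$ loses a factor of at most $h$.
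\end{proof}

\subsection{Proof of Theorem~\ref{thm.lower}}

Take the shells $K$ given by Lemma~\ref{lem.shells}, and for each of them the good permutations $\pi$ given by Lemma~\ref{lem.good}. By Lemma~\ref{lem.pinch}, each $T(K,\pi)$ is an irreducible triangulation of $S$. It has $n+2\leqslant4h/\ell$ vertices, and each vertex other than $w$ and $w'$ has degree at most $20\ell+2$. By the same lemma, the number $N$ of distinct triangulations obtained satisfies
\[
N\geqslant e^{-o(h)}\,\ell^{5h/\ell}\,\mu(t)\,\Bigl(\frac{n}{5e}\Bigr)^n .
\]
On the other hand, \eqref{eq.mu} and~\eqref{eq.n} give
\[
\gamma^h\,h!\leqslant\gamma^{t/2}\,(t/2)!\,(\gamma h)^{h-t/2}= e^{o(h)}\,\mu(t)\,(\gamma h)^n .
\]
Dividing, and using~\eqref{eq.n} and $\gamma\leqslant12$, we find that
\[
\frac{N}{\gamma^h\,h!}\geqslant e^{-o(h)}\,\ell^{5h/\ell}\Bigl(\frac{3}{5e\gamma\ell}\Bigr)^{3h/\ell}
\geqslant e^{-o(h)}\Bigl(\frac{\ell^2}{(20e)^3}\Bigr)^{h/\ell}.
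\]
Since $10^6/(20e)^3>6.2$, the last expression exceeds $6^{h/\ell}$ for large $h$. \qed

\section{Upper bounds, proof of Theorem~\ref{thm.upper}}\label{sec.upper}

We describe a map by a one-face map together with non-crossing chords in its face, as in~\cite{MS}. The version for triangulations below is used by Lions~\cite{Lio} in the orientable case. We then reduce the one-face map to a cubic one by the standard pruning argument; see~\cite{CMS}.

Consider a triangulation of $S$ with exactly $n$ vertices, and choose a spanning tree. In the dual cubic map, remove a middle segment from each of the $n-1$ edges which cross the tree. This merges the $n$ faces into a single disc. We obtain a one-face map $U$ in $S$ with $2n-2$ leaves, in which all other vertices have degree $3$. The removed segments form a non-crossing perfect matching of the leaves inside the face. Hence each $U$ arises from at most $4^n$ triangulations.

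Repeatedly delete the leaves of $U$, and then suppress the vertices of degree $2$. Since $h\geqslant2$, the result is an admissible cubic map with one face, and by Euler's formula it has $2h-2$ vertices and $3h-3$ edges. By~\eqref{eq.mu} and~\eqref{eq.cubic} there are at most $h^{O(1)}\gamma^h h!$ possibilities for this map.

To recover $U$, we attach along each edge a sequence of planted plane binary trees, each on one of the two sides. The generating function $B(z)$ of these trees by number of leaves satisfies $B=z+B^2$. Each edge therefore contributes
\[
\frac1{1-2B(z)}=(1-4z)^{-1/2}.
\]
So the number of possibilities for $U$, given the cubic map, is at most
\[
[z^{2n-2}]\,(1-4z)^{-(3h-3)/2}\leqslant[z^{2n-2}]\,(1-4z)^{-2h}\leqslant16^n\binom{2n+2h}{2n}.
\]
Multiplying the three bounds, we see that at most $h^{O(1)}\,64^n\binom{2n+2h}{2n}\gamma^h h!$ triangulations of $S$ have exactly $n$ vertices. This bound increases with $n$, and the theorem follows on summing. \qed

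\section{Estimating $|\cI(S)|$, proof of Theorem~\ref{thm.main} and the corollaries}\label{sec.main}

\begin{proof}[Proof of Corollary~\ref{cor.few}]
For the lower bound, apply Theorem~\ref{thm.lower} with $\ell\geqslant\max\{1000,4/\theta\}$. For the upper bound, Theorem~\ref{thm.upper} and the inequality $\binom ab\leqslant(ea/b)^b$ give
\[
|\cT(S,\theta h)|\leqslant e^{o(h)}\bigl(8e(1+1/\theta)\bigr)^{2\theta h}\,\gamma^h\,h!\,,
\]
and $\bigl(8e(1+1/\theta)\bigr)^{2\theta}\to1$ as $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The lower bound in (a) is the case $\ell=1000$ of Theorem~\ref{thm.lower}, since $6^{1/1000}>1.001$. The upper bound follows from~\eqref{eq.JW} and Theorem~\ref{thm.upper} with $n=13h$.

For (b), use Corollary~\ref{cor.few} to choose $\theta>0$ such that $|\cT(S,\theta h)|\leqslant(1.0005\,\gamma)^h h!$ for large $h$. By (a), the proportion of irreducible triangulations with at most $\theta h$ vertices is at most $(1.0005/1.001)^h$. By~\eqref{eq.JW}, none has more than $13h$ vertices.
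\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.graphs}]
The upper bound is immediate from Theorem~\ref{thm.main}. For the lower bound, consider the triangulations in Theorem~\ref{thm.lower} with $\ell=1000$. Every face contains a vertex of degree at most $21\ell$, so the triangulation is determined by its graph and the links of these vertices. Each graph therefore arises at most $((21\ell)!)^{4h/\ell}=2^{O(h)}$ times.
\end{proof}

\section{Concluding remarks and questions}\label{sec.concl}

We have shown that $(|\cI(S)|/h!)^{1/h}$ is bounded, and that for large $h$ it stays bounded away from $\gamma$, which is the corresponding rate for triangulations with few vertices. We have not optimised the constant $1.001$, and our upper and lower constants are far apart. The natural next step is to show that there is a limit.

\begin{conjecture}
The quantity $(|\cI(S)|/h!)^{1/h}$ converges as $h\to\infty$ through the orientable surfaces, and also through the non-orientable surfaces. The second limit is twice the first.
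\end{conjecture}

There are also questions about a uniformly random member of $\cI(S)$. By Theorem~\ref{thm.main}~(b) its average degree is bounded with high probability. Does its number of vertices, divided by $h$, converge in probability? In our construction, irreducibility comes from two vertices of linear degree. Does a typical irreducible triangulation also have a vertex of degree $\Theta(h)$?

\end{document}
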